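\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\de}{\triangleq}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\mathrm{tr}\,}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\def\eor{\hfill\ensuremath{\Diamond}}

\begin{document}
\title{Distributed Functional Covering of\\ General Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The CEO problem under functional-covering distortion has been solved for a Poisson source and two encoders. We treat any number of encoders and general sources with intensities, and determine the distortion-rate function with feedforward to within a constant that does not depend on the rates. The answer is linear: the rate of each encoder is weighted by the probability with which it can pick out one genuine point. This formula is exact for Poisson, determinantal, and Poisson cluster sources, and for the first two we also solve the problem without feedforward. In general the constant cannot be removed. For one encoder it is optimal within a factor of eight, and over Cox sources its best value is a multiple of the capacity of the Poisson channel.
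\end{abstract}

\section{Introduction}

In the CEO problem~\cite{BZV}, several encoders observe a source through independent noisy channels and describe it to one decoder. For discrete memoryless sources under logarithmic loss, the problem was solved by Courtade and Weissman~\cite{CW}. Less is known for sources with memory (see~\cite{KH} for a Gaussian model). Yet memory is the rule in point-process data such as spike trains and packet arrivals, whose points repel one another or come in bursts.

Lapidoth \emph{et al.}~\cite{LMW} studied the compression of a point process by means of a set that covers its points. Wang~\cite{Wang} proved a strong data processing inequality for thinned Poisson processes and applied it to a CEO problem. The work closest to ours is that of Shende and Wagner~\cite{SW}, who introduced the \emph{functional-covering distortion}
\[
d(\hat y,y)\de\int_0^T\hat y_t\,dt-\int_0^T\log(\hat y_t)\,dy_t
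\]
between a counting function $y$ and a non-negative function $\hat y$. For a general source $Y$ seen without noise by one encoder, they showed that the distortion-rate function with feedforward is $\bar\Xi-R$, where $\bar\Xi$ is the distortion at rate zero~\cite[Corollary~1]{SW}. For a Poisson source seen by two encoders, each of which misses some points and records some spurious ones, they gave the rate-distortion region as a convex hull over auxiliary distributions~\cite[Theorem~6]{SW}.

We consider a general source and $L$ such encoders. Let $\bar\lambda$ be the mean rate of the source. Encoder $i$ sees each point with probability $q_i$, and sees spurious points at rate $\mu_i$. Let $\eta_i$ be the largest probability with which it can pick, from a long observation, one point that belongs to the source. Our main result (Theorem~\ref{thm:CEO} and Corollary~\ref{cor:CEO}) is that the distortion-rate function with feedforward satisfies
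\begin{equation}
0\le\Big(\bar\Xi-\sum_{i=1}^L\eta_iR_i\Big)-D_F(R_1,\dots,R_L)\le\sum_{i=1}^L\min\{q_i\bar\lambda,\mu_i\}.
\label{eq:main}
\end{equation}
Neither stationarity nor ergodicity is assumed.

The gap in~\eqref{eq:main} is zero for Poisson, determinantal, and Poisson cluster sources, and for Cox sources with unbounded intensity (Theorem~\ref{thm:exact}). The Poisson case extends~\cite[Theorem~6]{SW} to every $L$ and reduces its region to a half-space. One might hope that the gap is always zero. Theorem~\ref{thm:cox} disproves this and finds the worst gap over Cox sources for one encoder. It follows that for $L=1$ the right side of~\eqref{eq:main} is optimal within a factor of eight, for all values of the parameters. We do not obtain the exact value of $D_F$ for every source.

The achievability proof starts from the idea, used for~\cite[Theorem~4]{SW}, of spending the whole rate on a single point. The converses rest on two strong data processing inequalities. Theorem~\ref{thm:sdpi} holds for every source. Theorem~\ref{thm:det} extends Wang's inequality to determinantal processes. Its proof uses a logarithmic Sobolev inequality of a type due to Wu~\cite{Wu} for Poisson processes and to Chen and Wang~\cite{ChenWang} for ultra-log-concave distributions, in the way that the Gaussian inequality is used in~\cite{CCSW}.

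\section{Preliminaries}

Logarithms are natural. We write $\phi(x)=x\log x$ and $\psi(u,v)=v\log(v/u)-v+u$, and note that $\psi(cu,cv)=c\,\psi(u,v)$. A point process $Y$ is identified both with its set of points and with its counting function $(Y_t)$, and $(\F^Y_t)$ is its internal history. Once $T$ is fixed, processes are restricted to $(0,T]$ and time integrals run over this interval.

Throughout, the source $Y$ has an $(\F_t^Y)$-intensity $\Lambda$, and
\begin{equation}
\E\int_0^T|\phi(\Lambda_t)|\,dt<\infty\ \text{ for all }T,\qquad \bar\lambda\de\limsup_{T\to\infty}\lambda_T<\infty,
\label{eq:ass}
\end{equation}
where $\lambda_T\de\E Y_T/T$. Let
\[
\Xi_T\de\frac1T\,\E\int_0^T(\Lambda_t-\phi(\Lambda_t))\,dt,\qquad\bar\Xi\de\limsup_{T\to\infty}\Xi_T .
\]
Encoder $i$ observes $X^{(i)}=Z^{(i)}+N^{(i)}$. Here $Z^{(i)}$ keeps each point of $Y$ with probability $q_i\in(0,1]$, and $N^{(i)}$ is a Poisson process with rate $\mu_i\ge0$. The source, the deletions, and the processes $N^{(i)}$ are all independent. We drop the index $i$ when discussing one encoder.

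\begin{Def}
Let $\R=(R_1,\dots,R_L)$ be non-negative. In a $(T,\R,D)$ \emph{code}, encoder $i$ maps its observation on $(0,T]$ to $M_i\in\{1,\dots,\lceil e^{R_iT}\rceil\}$. The decoder maps $(M_1,\dots,M_L)$ to a non-negative left-continuous function $\hat Y$ with right limits. With \emph{feedforward}, it maps them instead to a non-negative $(\F^Y_t)$-predictable process. We require $\E\int\hat Y_t\,dt<\infty$ and $\E\,d(\hat Y,Y)\le TD$. The infima of $D$ without and with feedforward are $D^*(\R,T)$ and $D_F^*(\R,T)$, and their upper limits as $T\to\infty$ are $D(\R)$ and $D_F(\R)$.
\end{Def}

\begin{Def}
For a point $t$ of $X$, let $\pi_t$ be the conditional probability, given $X$ on $(0,T]$, that this point belongs to $Z$. Let $\pi^*$ be the largest of these values, with $\pi^*=0$ if $X_T=0$. The \emph{reliability} of the encoder is
\[
\eta\de\lim_{T\to\infty}\eta_T,\qquad\text{where }\eta_T\de\E\,\pi^*.
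\]
\end{Def}
Thus $\eta_T$ is the largest probability that a point chosen from $X$ on $(0,T]$, by a possibly randomized rule, belongs to $Y$. In particular $\eta_T$ is non-decreasing, so the limit exists.

The next lemma follows from~\cite[Theorem~1 and Lemma~12]{SW}, as in the proof of~\cite[Theorem~4]{SW}.
\begin{Lemma}
\label{lem:dist}
Let $M$ take finitely many values. The minimum of $\E\,d(\hat Y,Y)$ over reconstructions with feedforward based on $M$ is $T\Xi_T-I(M;Y)$.
\end{Lemma}

We also use three standard facts; see~\cite{Bremaud} for the last two.
\begin{itemize}
\item[F1.] If $W\ge0$ and $\E_PW\le1$, then $\E_{P'}\log W\le\KL(P'\|P)$.
\item[F2.] If $X$ has intensity $\Gamma$ with $\E X_T<\infty$, and $U$ is predictable with $\sigma^2=\E\int U^2\Gamma\,dt<\infty$, then $\int U\,(dX-\Gamma\,dt)$ has mean zero and variance $\sigma^2$.
\item[F3.] If $N$ has $(\mathcal G_t)$-intensity $\mu$ and $U\ge0$ is finite and $(\mathcal G_t)$-predictable, then
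$\E[\exp(\int\log U\,dN-\mu\int(U-1)\,dt)\,|\,\mathcal G_0]\le1$. (For unbounded $U$, truncate and apply Fatou's lemma.)
\end{itemize}

\section{Strong Data Processing for Point Processes}

In this section $T$ is fixed, $X=Z+N$, and $M=f(X)$ takes at most $J$ values. Let $\imath\de-\log P_M(M)$, where $P_M$ is the distribution of $M$.

\begin{Lemma}
\label{lem:lr}
If $\mu>0$, then $X$ has an $(\F^X_t)$-intensity $\Pi\ge\mu$. There are finite non-negative $(\F^X_t)$-predictable processes $V^m$ such that, with $V=V^M$, the $(\sigma(M)\vee\F^X_t)$-intensity of $X$ is $V\Pi$, and almost surely
\begin{equation}
\imath=\int\log V\,dX-\int(V-1)\Pi\,dt .
\label{eq:lr}
\end{equation}
\end{Lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\begin{Theorem}
\label{thm:sdpi}
For every source satisfying~\eqref{eq:ass},
\[
I(M;Z)\le\eta_T\log J+\min\{\E Z_T,\mu T\}+\sqrt{\E X_T}+1 .
\]
\end{Theorem}
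\begin{IEEEproof}
If $\mu=0$, then $\eta_T=P(X_T>0)$. Since $M$ is constant on $\{X_T=0\}$, we get $H(M)\le\log2+\eta_T\log J$, which suffices. Assume from now on that $\mu>0$.

We begin with some consequences of Lemma~\ref{lem:lr}. The variable
\[
S_0\de\int(V-1)\Pi\,dt=\Big(X_T-\int\Pi\,dt\Big)-\Big(X_T-\int V\Pi\,dt\Big)
\]
has mean zero and $\|S_0\|_2\le2\sqrt{\E X_T}$, by F2. Also $\E\int(\log V)^-dX=\E\int V(\log V)^-\Pi\,dt<\infty$. Hence~\eqref{eq:lr} shows that $\int|\log V|\,dX$ is integrable and that
\begin{equation}
H(M)=\E\int\log V\,dX .
\label{eq:HM}
\end{equation}
As $1/\Pi$ is predictable for both histories,
\begin{equation}
\E\int V\,dt=\E\int\Pi^{-1}\,dX=T .
\label{eq:EV}
\end{equation}
Next, $x^+\le e^x$ and $\E e^{\imath}\le J$ give $\E[\pi^*\imath]\le\eta_T\log J+\E(\imath-\log J)^+\le\eta_T\log J+1$. If $S$ has mean zero, then $\E[\pi^*S]\le\E S^+\le\|S\|_2/2$. Thus
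\begin{equation}
\E[\pi^*(\imath+S)]\le\eta_T\log J+1+\sqrt{\E X_T}\quad\text{if }\E S=0,\ \|S\|_2\le2\sqrt{\E X_T}.
\label{eq:S}
\end{equation}

The main step is a lower bound on $H(M|Z)$. Let $U^m$ be either $V^m$ or $\max\{V^m,1\}$, let $U=U^M$, and put
\[
W_m\de\exp\Big(\int\log U^m\,dN-\mu\int(U^m-1)\,dt\Big).
\]
In the history $\F^Z_T\vee\F^N_t$, the process $U^m$ is predictable and $N$ has intensity $\mu$. So $\E[W_m|Z]\le1$ by F3, and
\[
\E\big[W_M\,P_{M|Z}(M|Z)\big]\le\sum_m\E\big[W_m\,P_{M|Z}(m|Z)\big]\le1 .
\]
Jensen's inequality gives $H(M|Z)\ge\E\log W_M$. Since $U$ is a function of $X$, conditioning on $X$ turns this into
\begin{equation}
H(M|Z)\ge\E\int(1-\pi)\log U\,dX-\mu\,\E\int(U-1)\,dt .
\label{eq:key}
\end{equation}

First take $U=\max\{V,1\}$. Then $(1-\pi)\log U\ge(1-\pi^*)\log V$ and $U-1\le V$. By \eqref{eq:lr}, \eqref{eq:HM}, \eqref{eq:EV}, and~\eqref{eq:key},
\begin{equation}
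I(M;Z)\le\E\Big[\pi^*\!\int\log V\,dX\Big]+\mu T=\E[\pi^*(\imath+S_0)]+\mu T .
\label{eq:b1}
\end{equation}

Now take $U=V$. The last term of~\eqref{eq:key} vanishes by~\eqref{eq:EV}, so
\[
I(M;Z)\le\E\int\pi\log V\,dX\le\E Z_T+\E\Big[\pi^*\!\int(\log V-1)^+\,dX\Big].
\]
Let $w(v)\de(\log v-1)^+-\log v$ for $v>0$, and $w(0)\de0$. Then $vw(v)\le1-v$ and $vw(v)^2\le1+v$. By F2, $S_1\de\int w(V)(dX-V\Pi\,dt)$ has mean zero and variance at most $2\E X_T$. Almost surely $V>0$ at the points of $X$, so~\eqref{eq:lr} yields
\[
\int(\log V-1)^+dX=\imath+\int\big(V-1+Vw(V)\big)\Pi\,dt+S_1\le\imath+S_1 .
\]
Therefore
\begin{equation}
I(M;Z)\le\E[\pi^*(\imath+S_1)]+\E Z_T .
\label{eq:b2}
\end{equation}
Applying~\eqref{eq:S} to~\eqref{eq:b1} and~\eqref{eq:b2} completes the proof.
\end{IEEEproof}

For a class of repulsive processes the additive terms can be removed. For finite sets $\xi,\zeta\subset(0,T]$, we write $\xi+\zeta$ and $\xi+t$ for unions. Densities are taken with respect to the measure
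\[
\int g(\xi)\,d\xi\de\sum_{n\ge0}\frac1{n!}\int g(\{t_1,\dots,t_n\})\,dt_1\cdots dt_n,
\]
which satisfies
\begin{equation}
\int\sum_{t\in\xi}g(\xi,t)\,d\xi=\iint g(\xi+t,t)\,dt\,d\xi .
\label{eq:mecke}
\end{equation}

\begin{Def}
A point process is \emph{$\beta$-regular} on $(0,T]$, where $\beta<\infty$, in either of the following cases:
\begin{itemize}
\item it is Poisson, with a rate function bounded by $\beta$;
\item its density is proportional to $\det[Q(s,t)]_{s,t\in\xi}$, where $Q$ is a continuous positive semidefinite kernel on $[0,T]^2$ with $Q(t,t)\le\beta$.
\end{itemize}
A point process $Z$ with mean density $m(t)$ is \emph{sub-Poisson} if $\E\prod_{t\in Z}z(t)\le\exp\int(z-1)m\,dt$ for all bounded measurable $z\ge0$.
\end{Def}

Suppose that $P$ is the law of a sub-Poisson process with mean density $m$. Let $P'$ have mean density $m'$, with $dP'/dP$ bounded away from $0$ and $\infty$. Using $z=m'/m$ in F1 gives
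\begin{equation}
\KL(P'\|P)\ge\int\psi(m(t),m'(t))\,dt .
\label{eq:sub}
\end{equation}

\begin{Lemma}
\label{lem:reg}
Let $Z$ be $\beta$-regular, with density $\rho$.
\begin{enumerate}
\item[(i)] $\rho(\xi+t)\le\beta\rho(\xi)$ for all $\xi$ and $t$.
\item[(ii)] If $\rho(\xi)>0$ and $0<s\le1$, the process with density proportional to $\zeta\mapsto s^{|\zeta|}\rho(\xi+\zeta)$ is sub-Poisson.
\item[(iii)] If $F$ is bounded away from $0$ and $\infty$ and $\E F(Z)=1$, then
\[
\E\,\phi(F(Z))\le\beta\,\E\int\psi(F(Z),F(Z+t))\,dt .
\]
\end{enumerate}
\end{Lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}
Part (iii) is a continuum form of the inequality of~\cite{ChenWang}, and we claim no novelty for it. The proof, included for completeness, is the localization argument of~\cite{ChenEldan,ChenWang}, with~\eqref{eq:sub} playing the role of entropic independence~\cite{Anari}.

\begin{Theorem}
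\label{thm:det}
If $Z$ is $\beta$-regular with $\beta>0$, then
\[
I(M;Z)\le\frac{\beta}{\beta+\mu}\,H(M).
\]
\end{Theorem}
\begin{IEEEproof}
Let $F$ be bounded away from $0$ and $\infty$, with $\E F(X)=1$, and put $\bar F(\xi)\de\E F(\xi+N)$. For fixed $\xi$, tilt the law of $N$ by $F(\xi+N)/\bar F(\xi)$. By~\eqref{eq:mecke}, the tilted law has mean density $\mu\bar F(\xi+t)/\bar F(\xi)$. Hence
\begin{align*}
\E\,\phi(F(X))-\E\,\phi(\bar F(Z))&\overset{(a)}{\ge}\mu\,\E\int\psi(\bar F(Z),\bar F(Z+t))\,dt\\
&\overset{(b)}{\ge}\frac\mu\beta\,\E\,\phi(\bar F(Z)),
\end{align*}
where (a) is~\eqref{eq:sub} for $N$, multiplied by $\bar F(\xi)$ and averaged over $\xi=Z$, and (b) is Lemma~\ref{lem:reg}(iii). Thus $\E\,\phi(\bar F(Z))\le\frac\beta{\beta+\mu}\E\,\phi(F(X))$. Apply this to $F=\delta+(1-\delta)\1\{f=m\}/P_M(m)$, let $\delta\to0$, and average over $m$ with weights $P_M(m)$.
\end{IEEEproof}

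\section{The CEO Problem for General Point Processes}

We write $\eta_{i,T}$ and $\eta_i$ for the values of $\eta_T$ and $\eta$ at encoder $i$.

\begin{Theorem}
\label{thm:CEO}
Let $Y$ satisfy~\eqref{eq:ass}, and let $\epsilon_T\de\big(L\log(L+L\,\E Y_T)+2\big)/T$. For all $L$, $\R$, and $T$,
\begin{align}
D_F^*(\R,T)&\le\Xi_T-\sum_i\eta_{i,T}R_i+\epsilon_T,\label{eq:achF}\\
D^*(\R,T)&\le\lambda_T-\phi(\lambda_T)-\sum_i\eta_{i,T}R_i+\epsilon_T,\label{eq:ach}\\
D_F^*(\R,T)&\ge\Xi_T-\sum_i\Big(\eta_{i,T}R_i+\min\{q_i\lambda_T,\mu_i\}+\sqrt{\frac{q_i\lambda_T+\mu_i}{T}}+\frac2T\Big).\label{eq:conv}
\end{align}
\end{Theorem}
\begin{IEEEproof}

\emph{Achievability:} Let $J_i=\lceil e^{R_iT}\rceil$, $n=\E Y_T$, and $\alpha=1/(L(n+1))$. Take $B_t=\Lambda_t$ if there is feedforward and $B_t=\lambda_T$ if there is not. Then $\E\int B\,dt=n$, and $\E\,d(B,Y)/T$ equals $\Xi_T$ or $\lambda_T-\phi(\lambda_T)$, respectively.

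Encoder $i$ selects the first of its points $\tau_i$ that attains $\pi^*$, with $\tau_i=T$ if it has none. Thus $P(\tau_i\in Y)\ge\eta_{i,T}$. Two encoders may select the same point, so we make their descriptions complementary by hashing. Divide $(0,T]$ into $k$ equal cells, open on the left, and let $h_i:(0,T]\to\{1,\dots,J_i\}$ be constant on each cell. Encoder $i$ sends $M_i=h_i(\tau_i)$, and the decoder outputs
\[
\hat Y_t\de B_t\prod_{i=1}^L\big(1+\alpha J_i\1\{h_i(t)=M_i\}\big).
\]
Every factor is at least one, and the $i$th equals $1+\alpha J_i$ at $t=\tau_i$. So for every choice of the $h_i$,
\begin{equation}
\E\int\log\hat Y\,dY\ge\E\int\log B\,dY+T\sum_i\eta_{i,T}R_i+L\log\alpha .
\label{eq:gain}
\end{equation}
Now draw all the values of all the $h_i$ independently and uniformly. If the cell of $t$ contains no $\tau_i$, the product has mean $(1+\alpha)^L$. Averaged over the $h_i$, therefore,
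\[
\E\int\hat Y\,dt\le(1+\alpha)^Ln+\prod_i(1+\alpha J_i)\;\E\int B_t\1\Big\{\min_i|t-\tau_i|\le\frac Tk\Big\}dt .
\]
The first term is at most $ne^{1/(n+1)}\le n+1$. The second tends to zero as $k\to\infty$, by dominated convergence. Hence some $k$ and some fixed $h_1,\dots,h_L$ give $\E\int\hat Y\,dt\le n+2$. With~\eqref{eq:gain}, this proves~\eqref{eq:achF} and~\eqref{eq:ach}.

\emph{Converse:} Let $M=(M_1,\dots,M_L)$. As in~\cite{SW}, any $(T,\R,D)$ code with feedforward satisfies
\begin{equation}
T(\Xi_T-D)\overset{(a)}{\le}I(M;Y)\overset{(b)}{\le}\sum_iI(M_i;Y)\overset{(c)}{\le}\sum_iI(M_i;Z^{(i)}),
\label{eq:chain}
\end{equation}
where (a) is Lemma~\ref{lem:dist}, (b) holds because the $M_i$ are independent given $Y$, and (c) is data processing. Theorem~\ref{thm:sdpi} and $\log J_i\le R_iT+1$ now give~\eqref{eq:conv}.
\end{IEEEproof}

\begin{Corollary}
\label{cor:CEO}
For every source satisfying~\eqref{eq:ass},
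\[
\bar\Xi-\sum_i\eta_iR_i-\sum_{i:\,\eta_i<1}\min\{q_i\bar\lambda,\mu_i\}\le D_F(\R)\le\bar\Xi-\sum_i\eta_iR_i .
\]
In particular, the upper bound is exact if every encoder has $\mu_i=0$ or $\eta_i=1$.
\end{Corollary}
\begin{IEEEproof}
Let $T\to\infty$ in Theorem~\ref{thm:CEO}. When $\eta_i=1$, use $I(M_i;Z^{(i)})\le R_iT+1$ in~\eqref{eq:chain} in place of Theorem~\ref{thm:sdpi}.
\end{IEEEproof}

\begin{Remark}
For $L=1$, $q=1$, and $\mu=0$, we get $D_F(R)=\bar\Xi-R\lim_TP(Y_T>0)$. This is~\cite[Corollary~1]{SW} without its hypothesis that $P(Y_T=0)\to0$. For any $L$, the bounds $D_F\le D$ and~\eqref{eq:ach} also determine $D(\R)$ to within a constant independent of $\R$, provided that $\bar\Xi$ is finite.\eor
\end{Remark}

\section{Sources with an Exact Solution}

For stationary sources, the reliability can be bounded using the counts in a window.

\begin{Lemma}
\label{lem:window}
Let $Y$ be stationary and ergodic. For all $\ell>0$ and integers $k\ge1$,
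\begin{equation}
(1-\eta)\,k\,P(X_\ell=k)\le\mu\ell\,P(X_\ell=k-1).
\label{eq:window}
\end{equation}
If moreover $Y$ is a Cox process directed by a stationary intensity $\Theta$ with essential supremum $A\in(0,\infty]$, then $\eta=qA/(qA+\mu)$.
\end{Lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}
Here and below, $x/(x+\mu)$ is read as $1$ when $x=\infty$.

Let $0\le\hat K\le1$ be a function on the real line with $\lambda\de\int\hat K\,d\omega\in(0,\infty)$, and put $K(t)=\int e^{2\pi i\omega t}\hat K(\omega)\,d\omega$. The \emph{determinantal process with spectrum $\hat K$} has correlation functions $\det[K(t_j-t_k)]_{j,k}$. It is stationary and ergodic, with mean rate $\lambda$~\cite{Soshnikov}.

\begin{Lemma}
\label{lem:dpp}
Let $Y$ be determinantal with spectrum $\hat K$, and let
\begin{equation}
\beta\de\int\frac{q\hat K(\omega)}{1-q\hat K(\omega)}\,d\omega\in(0,\infty].
\label{eq:beta}
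\end{equation}
Then $Y$ satisfies~\eqref{eq:ass} and is sub-Poisson on every $(0,T]$. If $\beta<\infty$, then $Z$ is $\beta$-regular on every $(0,T]$. In all cases,
\[
\liminf_{\ell\to\infty}\frac{P(Z_\ell=1)}{\ell\,P(Z_\ell=0)}\ge\beta .
\]
\end{Lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\begin{Theorem}
\label{thm:exact}
In each of the following cases, for all $L$ and $\R$,
\[
D_F(\R)=\bar\Xi-\sum_{i=1}^L\eta_iR_i .
\]
\begin{enumerate}
\item $Y$ is Poisson with rate $\lambda>0$. Then $\eta_i=q_i\lambda/(q_i\lambda+\mu_i)$.
\item $Y$ is determinantal with spectrum $\hat K$. Then $\eta_i=\beta_i/(\beta_i+\mu_i)$, where $\beta_i$ is~\eqref{eq:beta} with $q=q_i$.
\item $Y$ satisfies~\eqref{eq:ass} and is either a stationary Poisson cluster process in which clusters of two or more points occur, or an ergodic Cox process directed by a stationary intensity with $A=\infty$. Then $\eta_i=1$.
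\end{enumerate}
In cases 1) and 2), the distortion-rate function without feedforward is
\[
D(\R)=\lambda-\phi(\lambda)-\sum_{i=1}^L\eta_iR_i .
\]
\end{Theorem}
\begin{IEEEproof}
We treat 1) and 2) together, with $\beta_i\de q_i\lambda$ in case 1). The conclusions of Lemma~\ref{lem:dpp} are immediate in that case.

\emph{Achievability:} Since $Z$ and $N$ are independent,
\[
\frac{P(X_\ell=1)}{\ell\,P(X_\ell=0)}=\mu+\frac{P(Z_\ell=1)}{\ell\,P(Z_\ell=0)} .
\]
Taking $k=1$ in~\eqref{eq:window} and letting $\ell\to\infty$ gives $\eta_i\ge\beta_i/(\beta_i+\mu_i)$. Now apply~\eqref{eq:achF} and~\eqref{eq:ach}.

\emph{Converse:} By~\eqref{eq:chain} and Theorem~\ref{thm:det}, or trivially for terms with $\beta_i=\infty$,
\begin{equation}
T(\Xi_T-D)\le I(M;Y)\le\sum_i\frac{\beta_i}{\beta_i+\mu_i}(R_iT+1).
\label{eq:ex}
\end{equation}
Comparing with~\eqref{eq:achF} shows that $\eta_i\le\beta_i/(\beta_i+\mu_i)$, and gives $D_F$. Without feedforward, each message $m$ yields a bounded function $\hat y$. Because $Y$ is sub-Poisson, the variable
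\[
W=\exp\Big(\int\log(\hat y/\lambda)\,dY-\int(\hat y-\lambda)\,dt\Big)
\]
has mean at most one. Apply F1 to the law of $Y$ given $M=m$, and average over $m$. This gives $T(\lambda-\phi(\lambda))-\E\,d(\hat Y,Y)\le I(M;Y)$, and the second inequality in~\eqref{eq:ex} finishes the converse.

In case 3), Corollary~\ref{cor:CEO} reduces the claim to $\eta_i=1$. For Cox processes this is Lemma~\ref{lem:window}. A stationary Poisson cluster process is ergodic~\cite[Ch.~12]{DVJ}. If $\eta<1$, iterating~\eqref{eq:window} gives
\begin{equation}
\E\,z^{X_\ell}\le\exp\Big(\frac{\mu\ell z}{1-\eta}\Big)\quad\text{for all }z\ge1,\ \ell>0 .
\label{eq:pgf}
\end{equation}
For a large enough $\ell$, however, the number of clusters that contribute at least two points to $Z$ in $(0,\ell]$ is Poisson with some mean $c>0$. Then $\E\,z^{X_\ell}\ge\exp(c(z^2-1))$, which contradicts~\eqref{eq:pgf} for large $z$.
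\end{IEEEproof}

\begin{Corollary}[Poisson CEO Problem]
For a Poisson source and any $L$, the rate-distortion region, with or without feedforward, consists of all $(\R,D)$ with $\R\ge0$ and
\[
D+\sum_{i=1}^L\frac{q_i\lambda}{q_i\lambda+\mu_i}R_i\ge\lambda-\phi(\lambda).
\]
\end{Corollary}
\begin{IEEEproof}
Here $\Xi_T=\lambda-\phi(\lambda)$ for every $T$, so \eqref{eq:ach} and~\eqref{eq:ex} match as $T\to\infty$.
\end{IEEEproof}
For $L=2$ this is the closure of the region in~\cite[Theorem~6]{SW}. There, the linear form was obtained only for $q_1=q_2=1$.

\begin{Remark}
The stationary renewal process with mean rate $\lambda$ and gamma gaps of shape two is determinantal, with $K(t)=\lambda e^{-2\lambda|t|}$~\cite{Soshnikov}. The sine process has $\hat K=\1_{[-\lambda/2,\lambda/2]}$. Evaluating~\eqref{eq:beta} gives, respectively,
\[
\eta=\frac{q\lambda}{q\lambda+\sqrt{1-q}\,\mu}\qquad\text{and}\qquad\eta=\frac{q\lambda}{q\lambda+(1-q)\mu}.
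\]
Case 3) includes stationary Hawkes processes with a non-zero exponential kernel, which are Poisson cluster processes~\cite{HO}. For these sources, deletions and spurious points cost nothing, however weak the self-excitation.\eor
\end{Remark}

\section{Cox Sources and the Size of the Gap}

Fix $A,\lambda\in(0,\infty)$. Let $\mathcal C(A,\lambda)$ be the class of Cox sources, not necessarily stationary, with directing intensity $0\le\Theta_t\le A$ and with $\bar\lambda\le\lambda$. Their intensities are bounded by $A$, so~\eqref{eq:ass} holds. Define
\begin{gather*}
\bar\eta_i\de\frac{q_iA}{q_iA+\mu_i},\qquad C_i\de\max_{0\le s\le\min\{1,\lambda/A\}}c_i(s),\\
c_i(s)\de s\,\phi(q_iA+\mu_i)+(1-s)\phi(\mu_i)-\phi(sq_iA+\mu_i).
\end{gather*}
Then $C_i$ is the capacity of the Poisson channel with dark current $\mu_i$, peak constraint $q_iA$, and average constraint $q_i\lambda$~\cite{Kabanov,Davis,Wyner}. We use this in two ways. First, $I(\Theta;X^{(i)})\le T(C_i+o(1))$ for every source in the class. Second, rates below $C_i$ are achievable with codewords that all meet both constraints.

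\begin{Theorem}
\label{thm:cox}
Every source in $\mathcal C(A,\lambda)$ has $\eta_i\le\bar\eta_i$ and
\[
D_F(\R)\ge\bar\Xi-\sum_i\big(\bar\eta_iR_i+(1-\bar\eta_i)C_i\big).
\]
For $L=1$ the constant is optimal: for every $\epsilon>0$, some source in the class has $D_F(C_1)\le\bar\Xi-C_1+\epsilon$.
\end{Theorem}
\begin{IEEEproof}

\emph{Achievability:} Take a code for the Poisson channel with duration $\tau\ge1/\delta$, error probability at most $\delta$, and $J$ codewords, where $(C-\delta)\tau\le\log J\le C\tau$. Let $q\Theta$ be a concatenation of independent, uniformly chosen codewords. The resulting source is in $\mathcal C(A,\lambda)$, and $X$ is the channel output.

The encoder decodes the $n=\lfloor T/\tau\rfloor$ complete blocks and sends the decoded indices as $M$. This needs rate at most $C$. Since $\Theta$ and $M$ are independent given $Y$, Fano's inequality in each block gives
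\[
I(M;Y)\ge I(M;\Theta)\ge n\big((1-\delta)\log J-\log2\big).
\]
By Lemma~\ref{lem:dist}, $D_F(C)\le\bar\Xi-(1-\delta)(C-\delta)+\delta$. Now take $\delta$ small.

\emph{Converse:} Given $\Theta$ and $X$, a point at $t$ belongs to $Z$ with probability $q\Theta_t/(q\Theta_t+\mu)\le\bar\eta$. Hence $\eta\le\bar\eta$. Given $\Theta$, the process $Z$ is $qA$-regular. For one encoder's message $M$, Theorem~\ref{thm:det} therefore gives
\begin{align*}
I(M;Z)&\le I(M;\Theta)+\bar\eta\,H(M|\Theta)\\
&=\bar\eta\,H(M)+(1-\bar\eta)\,I(M;\Theta)\\
&\le\bar\eta\,(RT+1)+(1-\bar\eta)\,I(X;\Theta).
\end{align*}
Substitute this in~\eqref{eq:chain} and let $T\to\infty$.
\end{IEEEproof}

\begin{Corollary}
Let $L=1$ and $\lambda,q,\mu>0$. Let $G$ be the supremum of $\bar\Xi-\eta R-D_F(R)$ over all $R$ and all sources satisfying~\eqref{eq:ass} with $\bar\lambda\le\lambda$ and $\bar\Xi$ finite. Then
\[
\tfrac18\min\{q\lambda,\mu\}<G\le\min\{q\lambda,\mu\}.
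\]
\end{Corollary}
\begin{IEEEproof}
The upper bound is Corollary~\ref{cor:CEO}. Theorem~\ref{thm:cox} gives $G\ge(1-\bar\eta)C$ for every $A$. Take $qA=5\mu$, so that $1-\bar\eta=1/6$, and take $s=\min\{q\lambda,\mu\}/(5\mu)\le1/5$. Since $c$ is concave and $c(0)=0$,
\[
C\ge c(s)\ge5s\,c(1/5)=\big(\tfrac65\log6-2\log2\big)\min\{q\lambda,\mu\}>0.76\min\{q\lambda,\mu\}.
\]
Finally, $0.76/6>1/8$.
\end{IEEEproof}

\begin{Remark}
We do not know whether Cox sources attain $G$, or whether the worst gap must grow with $L$. Also, the codes of Theorem~\ref{thm:CEO}, like those of~\cite[Theorem~4]{SW}, use reconstructions that take very large values. They do not settle the CEO problem with a peak constraint on $\hat Y$.\eor
\end{Remark}

\appendix

\begin{IEEEproof}[Proof of Lemma~\ref{lem:lr}]
By~\cite[Lemmas~9 and~10]{SW}, $X$ has an intensity $\Pi$ such that $\Pi-\mu$ is obtained from $q\Lambda$ by taking conditional expectations. Thus $\Pi\ge\mu$, and Jensen's inequality gives $\E\int|\phi(\Pi)|\,dt<\infty$.

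By~\cite[Lemma~3]{SW}, the law of $X$ is then absolutely continuous with respect to the unit-rate Poisson law. The same lemma states that any such law has a predictable intensity $\Gamma$, and that its Radon--Nikodym derivative is $\exp(\int\log\Gamma\,dX+\int(1-\Gamma)\,dt)$. Apply this to the law of $X$ and to its conditional law given $M=m$, and call the intensity of the latter $V^m\Pi$. On $\{M=m\}$ the ratio of the two derivatives is $1/P_M(m)$, which is~\eqref{eq:lr}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:reg}]
Parts (i) and (ii) are clear for a Poisson process. In the other case, (i) is Fischer's determinant inequality. For (ii), the Schur complement formula shows that the process has density proportional to $\det[Q'(u,v)]_{u,v\in\zeta}$, for a continuous positive semidefinite kernel $Q'$. By the Fredholm expansion, $\E\prod z(t)$ is proportional to
\[
g(z)\de\det\big(I+Q'^{1/2}zQ'^{1/2}\big).
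\]
The function $u\mapsto\log g(1+u(z-1))$ is concave on $[0,1]$, because $\log\det$ is concave. Its derivative at $0$ is $\int(z-1)m\,dt$. Comparing its values at $1$ and $0$ proves (ii).

For (iii), let $P$ be the law of $Z$ and let $dP'=F\,dP$. For $\theta\in[0,1]$ put
\[
a_\theta(\xi)\de\int(1-\theta)^{|\zeta|}\rho(\xi+\zeta)\,d\zeta .
\]
Define $b_\theta$ in the same way from $\rho F$, and let $F_\theta\de b_\theta/a_\theta$. By (i),
\[
\rho(\xi)\le a_\theta(\xi)\le e^{\beta T}\rho(\xi)\le e^{\beta T}\beta^{|\xi|}.
\]
So we may ignore all $\xi$ with $\rho(\xi)=0$. For the others, $F_\theta$ lies between $\inf F$ and $\sup F$. These bounds justify the differentiations below on all of $[0,1]$.

Keep each point with probability $\theta$. The kept points have density $\theta^{|\xi|}a_\theta$ under $P$ and $\theta^{|\xi|}b_\theta$ under $P'$. The relative entropy of the latter with respect to the former is
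\[
\Phi(\theta)\de\int\theta^{|\xi|}a_\theta(\xi)\,\phi(F_\theta(\xi))\,d\xi,\qquad\Phi(0)=0,\quad\Phi(1)=\E\,\phi(F(Z)).
\]
By~\eqref{eq:mecke}, $\partial_\theta a_\theta(\xi)=-\int a_\theta(\xi+t)\,dt$, and likewise for $b_\theta$. Using~\eqref{eq:mecke} again for the derivative of $\theta^{|\xi|}$, we get
\begin{equation}
\Phi'(\theta)=\iint\theta^{|\xi|}a_\theta(\xi+t)\,\psi\big(F_\theta(\xi),F_\theta(\xi+t)\big)\,dt\,d\xi .
\label{eq:deriv}
\end{equation}

Let $\theta<1$, and let $P_\xi$ and $P'_\xi$ be the laws of the deleted points given that the kept points are $\xi$. Their mean densities are $(1-\theta)a_\theta(\xi+t)/a_\theta(\xi)$ and $(1-\theta)b_\theta(\xi+t)/b_\theta(\xi)$. By (ii), $P_\xi$ is sub-Poisson. The chain rule, \eqref{eq:sub}, and the homogeneity of $\psi$ give
\[
\Phi(1)-\Phi(\theta)=\int\theta^{|\xi|}b_\theta(\xi)\,\KL(P'_\xi\|P_\xi)\,d\xi\ge(1-\theta)\Phi'(\theta).
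\]
Hence $(\Phi(1)-\Phi(\theta))/(1-\theta)$ is non-decreasing, and so $\Phi(1)\le\Phi'(1)$. At $\theta=1$ we have $F_\theta=F$ and $a_\theta(\xi+t)=\rho(\xi+t)\le\beta\rho(\xi)$. Thus~\eqref{eq:deriv} gives (iii).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:window}]
We may assume that $P(X_\ell=k)>0$. The pair $(Z,N)$ is stationary and ergodic, since independent marking preserves ergodicity and $N$ is mixing~\cite[Ch.~12]{DVJ}.

Consider the following rule. Choose $u$ uniformly from $\{u\in[0,T-\ell]:X_{u+\ell}-X_u=k\}$, and then choose one of the $k$ points of $X$ in $(u,u+\ell]$ uniformly. If this set of $u$ has measure zero, choose arbitrarily. By the ergodic theorem, the conditional probability given $(Z,N)$ that the chosen point belongs to $N$ converges almost surely to
\[
\frac{\E[N_\ell\1\{X_\ell=k\}]}{k\,P(X_\ell=k)}=\frac{\mu\ell\,P(X_\ell=k-1)}{k\,P(X_\ell=k)} .
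\]
The equality holds because $N_\ell$ is Poisson and independent of $Z_\ell$. By bounded convergence this limit is at least $1-\eta$, which proves~\eqref{eq:window}.

For a Cox source, $\eta\le qA/(qA+\mu)$ follows by conditioning on $\Theta$. For the reverse inequality, suppose that $\eta<1$. Then~\eqref{eq:window} implies~\eqref{eq:pgf}, whose left side equals $\E\exp((z-1)\int_0^\ell(q\Theta_t+\mu)\,dt)$. Letting $z\to\infty$ shows that, almost surely,
\[
\frac1\ell\int_0^\ell(q\Theta_t+\mu)\,dt\le\frac{\mu}{1-\eta}.
\]
Stationarity and Lebesgue's differentiation theorem give $qA+\mu\le\mu/(1-\eta)$. Hence $A<\infty$ and $\eta\ge qA/(qA+\mu)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:dpp}]
The process $Z$ is determinantal with spectrum $q\hat K$. Let $K_T$ be the trace-class operator on $L^2[0,T]$ with kernel $qK(s-t)$. A non-zero $g\in L^2[0,T]$ has an entire Fourier transform $\hat g$, which cannot be supported on the set $\{q\hat K=1\}$, as this set has finite measure. Hence $\|K_T\|<1$.

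It follows~\cite{Soshnikov,GY} that $Z$ has density $\det(I-K_T)\det[Q_T(s,t)]_{s,t\in\xi}$ on $(0,T]$, where
\[
Q_T\de K_T(I-K_T)^{-1}=K_T+K_T(I-K_T)^{-1}K_T .
\]
The last expression shows that $Q_T$ has a continuous positive semidefinite kernel.

Taking $q=1$, we see that $Y$ is $\beta'$-regular on $(0,T]$ for some finite $\beta'$. It is therefore sub-Poisson, by Lemma~\ref{lem:reg}(ii). By~\eqref{eq:mecke} and Lemma~\ref{lem:reg}(i), $\E\int U\,dY\le\beta'\E\int U\,dt$ for all predictable $U\ge0$. So $Y$ has a bounded intensity on $(0,T]$, and~\eqref{eq:ass} holds.

The bound on $Q_T$ is that of Georgii and Yoo~\cite{GY}. Let $\beta<\infty$ and $g\in L^2[0,T]$. Then
\[
\langle g,(I-K_T)^{-1}g\rangle=\sup_{h\in L^2[0,T]}\int\Big(2\,\mathrm{Re}\big(\hat g\,\overline{\hat h}\big)-(1-q\hat K)|\hat h|^2\Big)d\omega\le\int\frac{|\hat g|^2}{1-q\hat K}\,d\omega .
\]
Subtracting $\|g\|_2^2$ gives $\langle g,Q_Tg\rangle\le\beta\|g\|_1^2$. Letting $g$ approach a unit mass at $t$ shows that $Q_T(t,t)\le\beta$.

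Finally, $P(Z_\ell=1)/P(Z_\ell=0)=\tr Q_\ell$. Let $e_\omega(t)=\ell^{-1/2}e^{2\pi i\omega t}$ on $[0,\ell]$, and let $\kappa_\ell(\omega)=\langle e_\omega,K_\ell e_\omega\rangle$. Plancherel's theorem and the convexity of $x/(1-x)$ give
\[
\frac1\ell\,\tr Q_\ell=\int\langle e_\omega,Q_\ell e_\omega\rangle\,d\omega\ge\int\frac{\kappa_\ell(\omega)}{1-\kappa_\ell(\omega)}\,d\omega .
\]
The function $\kappa_\ell$ is the Fej\'er mean of $q\hat K$, so it converges to $q\hat K$ almost everywhere. Fatou's lemma completes the proof.
\end{IEEEproof}

\end{document}
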